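# A short proof of Ward's theorem on hypercommutative algebras and cyclic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward proved that, when the Hochschild-to-cyclic spectral sequence degenerates, the Hochschild and cyclic complexes of a cyclic operad with $A_\infty$ multiplication are homotopy hypercommutative algebras. His proof rests on the identification of the hypercommutative operad with the homotopy quotient of BV by $\Delta$, and on model categories. We give a short proof that assumes neither. The main point is that a standard resolution of BV is already free over $k[\Delta]/(\Delta^2)$, and that setting $\Delta=0$ in it gives exactly $\mathrm{HyCom}_\infty$.

## 1. The theorem

We work over a field $k$ of characteristic $0$, with cohomological grading. All operads are dg and, apart from $\mathcal O$ below, have nothing in arity $0$. We write $F(V)$ for the free operad on $V$ and $\star$ for the coproduct of operads. Associative algebras are regarded as operads in arity one. Put $\Lambda=k[\Delta]/(\Delta^2)$, with $|\Delta|=-1$.

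### Setting

Let $\mu\colon\mathcal A_\infty\to\mathcal O$ be a map of unital cyclic operads. Let $A=CH^*(\mathcal O,\mu)$ be its deformation complex, with differential $b$. As in [W, §3.1], $A$ is assumed to lie in non-negative degrees. The theorem concerns three structures that exist for every $\mu$.

**(S1) Connes' operators** ([Lo, Ch. 2]; for cyclic operads, [W2, §§2–3]). The space $A$ carries the cyclic operator $t$, the norm $N=\sum t^i$, the bar differential $b'$ and the extra degeneracy $s$. They satisfy
$$(1-t)b=b'(1-t),\qquad bN=Nb',\qquad b's+sb'=1 .$$
In characteristic $0$ we have $\ker N=\operatorname{im}(1-t)$ and $\ker(1-t)=\operatorname{im}N$. The cyclic complex is $C=C^*_\lambda(\mathcal O,\mu)=\ker(1-t)$. Connes' operator is $\Delta=Ns(1-t)$.

**(S2) The homotopy BV structure** ([W1, Thm. C], [W2, Thm. B]). The chain model $\mathsf{fM}$ of the framed little disks acts on $A$. We have $\mathsf{fM}(1)=\Lambda$, and $\Delta$ acts as Connes' operator. There are quasi-isomorphisms
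$$\mathrm{BV}\longleftarrow \mathrm{BV}_\infty\longrightarrow \mathsf{fM}.$$
The algebra $R=\mathrm{BV}_\infty(1)$ is free on elements $\delta_n$ of degree $1-2n$, $n\ge1$, with
$$d\delta_n=-\sum_{i+j=n}\delta_i\delta_j \tag{1}$$
(see [GTV]). Both maps send $\delta_1$ to $\Delta$ and the other $\delta_n$ to $0$.

**(S3) The gravity structure** ([W2]). Let $I\colon H(C)\to H(A)$ be induced by the inclusion, and let $B\colon H(A)\to H(C)$ be induced by $\Delta$. The gravity structure on $HC^*(\mathcal O,\mu)=H(C)$ is generated by the Chas–Sullivan brackets $\pm B(Ix_1\cdots Ix_n)$, $n\ge2$.

The map $\mu$ is *cyclically degenerate* if there are operators $\beta_n$ on $A$, of degree $-2n$, with
$$\beta_0=1,\qquad b\beta_n-\beta_nb=\beta_{n-1}\Delta\quad(n\ge1). \tag{2}$$
The operad $\mathsf{fM}_{hS^1}$ is obtained from $\mathsf{fM}$ by freely adjoining unary operations $\beta_n$, $n\ge 1$, with $d\beta_n=\beta_{n-1}\Delta$. This is Ward's operad, up to the substitution $\beta_n\mapsto(-1)^n\beta_n$. Finally, $\mathrm{HyCom}_\infty=\Omega\,\mathrm{Grav}^*$ is the cobar construction on the dual of the gravity operad, recalled in §2.

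**Theorem** (Ward [W, 4.1–4.3]).

**(a)** *There is a quasi-isomorphism $\theta\colon\mathrm{HyCom}_\infty\to\mathsf{fM}_{hS^1}$. Consequently $\mathsf{fM}_{hS^1}$ is a chain model for the Deligne–Mumford operad.*

*If $\mu$ is cyclically degenerate, then moreover:*

**(b)** *The action of $\mathsf{fM}$ on $A$ extends to $\mathsf{fM}_{hS^1}$. Hence the homotopy BV structure on $A$ lifts to a $\mathrm{HyCom}_\infty$-structure.*

**(c)** *The complex $C$ has a $\mathrm{HyCom}_\infty$-structure for which the inclusion $C\to A$ extends to an $\infty$-morphism.*

**(d)** *The gravity structure on $HC^*(\mathcal O,\mu)$ vanishes.*

### Earlier proofs

The difficulty lies in (a). Ward deduces it from the theorem that HyCom is the homotopy quotient of BV by $\Delta$. The deduction uses left properness of the model category of operads [BB], a Quillen equivalence of undercategories, and a comparison of derived functors.

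The homotopy quotient theorem, announced by Kontsevich, has several proofs.

- Khoroshkin, Markarian and Shadrin [KMS] use a chain of quasi-isomorphisms through equivariant versions of the Gerstenhaber operad. They also obtain an explicit formula in terms of Givental graphs.
- Drummond-Cole and Vallette [DCV] compute the minimal model of BV, using an explicit contraction and a transfer theorem for homotopy cooperads. Dotsenko, Shadrin and Vallette [DSV] give a proof based on that model and on gauge symmetries of an $L_\infty$-algebra. See [DST] for generalizations.
- Drummond-Cole [DC] and Oancea–Vaintrob [OV] prove topological versions.

### What is new

The statement is Ward's, and the contribution here is the proof.

Its key step is Proposition 1. The resolution $\mathrm{Ger}_\infty\rtimes\Lambda$ of BV is free over $\Lambda$, and its *strict* quotient by $\Delta$ is $\mathrm{HyCom}_\infty$. This is proved by eliminating generators from a presentation. It replaces the equivariant models, minimal models and topology in the proofs above.

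The resolution itself is known (compare [KMS], [Be]). The strategy of combining Koszul self-duality of Ger with Getzler's description of Grav comes from [KMS] and [DCV], and it has a $\mathbb Z/2$ analogue in [KW]. To my knowledge, the shortcut through freeness is new.

The rest of (a) takes one filtration lemma and two strict liftings, with no model structures or derived functors. Parts (c) and (d) both follow from surjectivity of $I$, which we check directly. No result proved in [W], and no form of the homotopy quotient theorem, is assumed.

## 2. Classical facts used

In an operad containing $\Lambda$, put
$$[\Delta,p]=\Delta\circ p-(-1)^{|p|}\sum_i p\circ_i\Delta .$$
This is a derivation of the operad. Its square is zero because $\Delta^2=0$.

Conversely, let $P$ be an operad in dg $\Lambda$-modules. This means that $P$ has a derivation $D$ of degree $-1$ with $D^2=0$ and $dD+Dd=0$. The *semidirect product* $P\rtimes\Lambda$ is the quotient of $P\star\Lambda$ by the relations $[\Delta,p]=Dp$. Moving every $\Delta$ to the inputs identifies its underlying complexes with $P(n)\otimes\Lambda^{\otimes n}$ [SW]. So $-\rtimes\Lambda$ preserves quasi-isomorphisms.

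The Gerstenhaber operad $\mathrm{Ger}$ is generated by a product $m$ of degree $0$ and a bracket $\ell$ of degree $-1$.

**(F1)** ([G1], [SW].) The rules $Dm=\ell$ and $D\ell=0$ define a derivation of $\mathrm{Ger}$, and $\mathrm{BV}=\mathrm{Ger}\rtimes\Lambda$.

**(F2)** ([G2].) The gravity operad is the suboperad $\mathrm{Grav}=\ker D$ of $\mathrm{Ger}$. In each arity $n\ge2$ we have $\ker D=\operatorname{im}D$.

The reason for this exactness is simple. The space $\mathrm{Ger}(n)$ is the homology of the configuration space of $n$ points in $\mathbb C$, and $D$ is induced by rotation. The function $\arg(x_1-x_2)$ splits off the rotation circle as a factor.

For $P=\mathrm{Ger}$ or $\mathrm{Grav}$, the cobar construction $\Omega P^*$ is the free operad on the duals $P(n)^*$, $n\ge2$, with degrees lowered by $2n-3$. Its differential is dual to partial composition. It sends a generator of arity $n$ to a sum of composites of two generators, of arities $n_1,n_2\ge2$ with $n_1+n_2=n+1$.

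**(F3)** (Koszul self-duality; [GJ], [LV, §13.3].) Put $\mathrm{Ger}_\infty=\Omega\,\mathrm{Ger}^*$. There is a quasi-isomorphism $\kappa\colon\mathrm{Ger}_\infty\to\mathrm{Ger}$ with $\kappa(\ell^*)=m$ and $\kappa(m^*)=\pm\ell$, which kills the generators of higher arity. Either sign may be used, since $\ell\mapsto-\ell$ is an automorphism of $\mathrm{Ger}$.

**(F4)** (Homotopy transfer; [LV, Thm. 10.3.1].) Let $j\colon V\to W$ be a quasi-isomorphism of complexes over $k$, where $W$ is a $\mathrm{HyCom}_\infty$-algebra. Then $V$ has a $\mathrm{HyCom}_\infty$-structure for which $j$ extends to an $\infty$-morphism.

The second sentence of (a) follows from the first by the same two citations as in [W]. The operad $\mathrm{HyCom}_\infty$ resolves the homology of the Deligne–Mumford operad [G3], and the Deligne–Mumford operad is formal [GNPR]. That sentence is not used below.

## 3. A resolution of BV that is free over $\Lambda$

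In a BV algebra the bracket is a redundant generator, since $\ell=[\Delta,m]$. We show that, in the same way, half of the generators of $\mathrm{Ger}_\infty$ become redundant in every arity, and that nothing but $\Delta^2=0$ is left of the relations.

Write $\mathrm{Ger}_\infty=F(U)$, where $U$ is the shifted dual of $\mathrm{Ger}$ in arities $\ge2$. Since $\mathrm{Ger}$ is an operad in $\Lambda$-modules, so is $\mathrm{Ger}_\infty$. Its derivation $D$ acts on $U$ by the transpose of $D$, with the usual Koszul signs.

In particular $D\ell^*=\pm m^*$ and $Dm^*=0$. Choose the sign in (F3) so that $\kappa(D\ell^*)=\ell$. Then $\kappa D=D\kappa$ on all generators, hence everywhere. Put
$$X=\mathrm{Ger}_\infty\rtimes\Lambda .$$
By (F1) and (F3), $\kappa$ induces a quasi-isomorphism $X\to\mathrm{BV}$ that fixes $\Delta$.

Choose a graded $S_n$-stable complement $G(n)$ to $DU(n)$ in $U(n)$, for each $n\ge2$.

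**Proposition 1.** *As a graded operad, $X=\Lambda\star F(G)$. As a dg operad, $X/(\Delta)=\mathrm{HyCom}_\infty$.*

*Proof.* By the dual of (F2), $\ker D=\operatorname{im}D$ on $U$. So $U=G\oplus DG$, and $D\colon G\to DG$ is bijective.

Both sides of the relation $[\Delta,p]=Dp$ are derivations in $p$, so it suffices to impose it for $p\in U$. Thus $X$ is generated by $\Delta$, $G$ and $DG$, subject to
$$\Delta^2=0,\qquad Dg=[\Delta,g],\qquad [\Delta,Dg]=0\qquad(g\in G).$$
The second relation eliminates the generators $DG$. The third then reads $[\Delta,[\Delta,g]]=0$, which follows from the first. Only $\Delta^2=0$ remains, so $X=\Lambda\star F(G)$.

Setting $\Delta=0$ in the same presentation gives $X/(\Delta)=\mathrm{Ger}_\infty/(DU)=F(U/DU)$. The projection $U\to U/DU$ is dual to the inclusion of operads $\mathrm{Grav}=\ker D\subset\mathrm{Ger}$. So this quotient, with its differential, is $\Omega\,\mathrm{Grav}^*$. ∎

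## 4. Proof of (a) and (b)

We need one standard lemma. Let $V=\bigoplus_{w\ge1}V_w$ be a graded symmetric sequence with an additional grading, called weight. Give the elements of a dg operad $P$ weight $0$, and let weights add under composition.

Call $P\star F(V)$ a *cell extension* of $P$ if it has a differential that extends that of $P$ and sends each $V_w$ into weights $<w$. A map $P\to Q$ then makes $Q\star F(V)$ a cell extension of $Q$, by applying the map to the formula for $dv$.

**Lemma 2.** *If $P\to Q$ is a quasi-isomorphism, then so is the map of cell extensions $P\star F(V)\to Q\star F(V)$.*

*Proof.* Filter both sides by weight. The filtrations are increasing and exhaustive, and start at $0$. So it suffices to treat the associated graded map, that is, the case $dV=0$.

In that case each component of $P\star F(V)$ is a direct sum over rooted trees with labelled leaves. In these trees $P$-vertices and $V$-vertices alternate, and the root and the leaves are attached to $P$-vertices. The summand of a tree is the tensor product of the components of $P$ and $V$ at its vertices. The same description holds for $Q$, so the Künneth formula finishes the proof. ∎

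Suppose that an operad $P$ is given elements $\delta_n\in P(1)$ of degree $1-2n$ satisfying (1). Define
$$P_h=P\star k\langle\beta_1,\beta_2,\dots\rangle,\qquad |\beta_n|=-2n,\qquad d\beta_n=\sum_{i=1}^n\beta_{n-i}\,\delta_i ,$$
where $\beta_0=1$. In terms of $\beta=\sum\beta_nz^n$ and $\delta=\sum\delta_nz^n$, we have $d\beta=\beta\delta$ and $d\delta=-\delta^2$, so $d^2=0$.

For $P=\Lambda$, $X$, $\mathrm{BV}$ and $\mathsf{fM}$ we take $\delta=z\Delta$. In particular $\mathsf{fM}_h=\mathsf{fM}_{hS^1}$. For $P=R$ and $\mathrm{BV}_\infty$ we take the elements $\delta_n$ of (S2).

Giving $\beta_n$ weight $n$ makes $P_h$ a cell extension of $P$. By Lemma 2, a quasi-isomorphism $P\to Q$ preserving $\delta$ induces a quasi-isomorphism $P_h\to Q_h$.

**Proposition 3.** *The map $q\colon X_h\to\mathrm{HyCom}_\infty$ that sets $\Delta$ and all $\beta_n$, $n\ge1$, to zero is a surjective quasi-isomorphism.*

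*Proof.* We first treat arity one. In $R_h$, the element $d\beta_n$ equals $\delta_n$ plus terms in generators of smaller index. So $R_h$ is freely generated by the $\beta_n$ and the $d\beta_n$. It is therefore the tensor algebra on an acyclic complex, and $H(R_h)=k$. The map $R\to\Lambda$ is a quasi-isomorphism by (S2), hence so is $R_h\to\Lambda_h$. Thus the augmentation $\Lambda_h\to k$ is a quasi-isomorphism.

By Proposition 1, $X_h=\Lambda_h\star F(G)$. Give $G(n)$ weight $(n-1)^2$. For $g\in G(n)$, every term of $dg$ consists of copies of $\Delta$ and two generators from $G$. Their arities satisfy $n_1,n_2\ge2$ and $(n_1-1)+(n_2-1)=n-1$, so
$$(n_1-1)^2+(n_2-1)^2<(n-1)^2 .$$
Hence $X_h$ is a cell extension of $\Lambda_h$. Lemma 2, applied to $\Lambda_h\to k$, shows that the surjection
$$X_h=\Lambda_h\star F(G)\longrightarrow k\star F(G)=X/(\Delta)=\mathrm{HyCom}_\infty$$
is a quasi-isomorphism. ∎

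**Proof of (a).** We now have quasi-isomorphisms
$$\mathrm{HyCom}_\infty\xleftarrow{\;q\;}X_h\longrightarrow \mathrm{BV}_h\longleftarrow(\mathrm{BV}_\infty)_h\longrightarrow\mathsf{fM}_{hS^1}. \tag{3}$$
Both arrows pointing left are surjective. For the second one, note that $\mathrm{BV}_\infty\to\mathrm{BV}$ is a quasi-isomorphism whose target has zero differential.

Any map $f$ out of $\mathrm{HyCom}_\infty$ lifts through any surjective quasi-isomorphism $p$, by the usual induction on arity. Suppose the lift $\tilde f$ is defined on generators of arity $<n$. For a generator $g$ of arity $n$, choose $x$ with $px=fg$. Then $dx-\tilde f(dg)$ is a cocycle in the acyclic complex $\ker p$, so it equals $dy$ for some $y\in\ker p$. Put $\tilde fg=x-y$. Do this on a basis of the generators and average over $S_n$.

Start with the identity of $\mathrm{HyCom}_\infty$ and move from left to right in (3), alternately lifting and composing. Each map obtained is a quasi-isomorphism. The last one is $\theta$. ∎

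**Proof of (b).** By the definition of $\mathsf{fM}_{hS^1}$, extending the action of $\mathsf{fM}$ means choosing operators that satisfy (2). These exist by hypothesis. Pulling back along $\theta$ makes $A$ a $\mathrm{HyCom}_\infty$-algebra.

This structure lifts the given one. Indeed, the inclusions $P\to P_h$ commute with the last three arrows of (3), and $q$ restricts on $X$ to the quotient by $\Delta$. So, after inverting quasi-isomorphisms, restriction along $\mathrm{BV}\simeq X\to\mathrm{HyCom}_\infty$ returns the homotopy BV structure of (S2). ∎

## 5. Proof of (c) and (d)

**Lemma 4.** *If $\mu$ is cyclically degenerate, then $I\colon H(C)\to H(A)$ is surjective.*

*Proof.* We first check the one step of Connes' exact sequence that we need:
$$ba\in C\ \text{ and }\ \Delta a\in bC\quad\Longrightarrow\quad a\in C+bA. \tag{4}$$
Since $C=\operatorname{im}N$, we can write $Ns(1-t)a=bNy=Nb'y$ for some $y$. Since $\ker N=\operatorname{im}(1-t)$, there is an $x$ with
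$$s(1-t)a-b'y=(1-t)x .$$
Apply $b'$ to this equation. The right side becomes $(1-t)bx$. The left side becomes $(1-t)a$, because $b's=1-sb'$ and $b'(1-t)a=(1-t)ba=0$. So $a-bx\in C$, which proves (4).

Now let $a_0\in A$ be a homogeneous cocycle. Equation (2) says that $b\beta=\beta(b+z\Delta)$, where $\beta=\sum\beta_nz^n$. So $\beta^{-1}a_0=\sum_{j\ge0}a_jz^j$ is killed by $b+z\Delta$. That is,
$$ba_{j+1}=-\Delta a_j\qquad(j\ge0).$$
In particular every $ba_j$ lies in $\operatorname{im}N=C$.

For large $j$ we have $a_j=0$, since $|a_j|=|a_0|-2j$. If $a_{j+1}\in C+bA$, then $\Delta a_j=-ba_{j+1}\in bC$, and (4) gives $a_j\in C+bA$. By descending induction, $a_0\in C+bA$. So $a_0$ is cohomologous to a cocycle of $C$. ∎

**Proof of (c).** Let $K=\ker I$, regarded as a $\mathrm{HyCom}_\infty$-algebra with zero differential and zero operations. Since $k$ is a field, there is a chain map $r\colon C\to K$ that induces a projection of $H(C)$ onto $K$. By Lemma 4,
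$$j=(\mathrm{incl},r)\colon C\longrightarrow A\times K$$
is a quasi-isomorphism.

Give $A\times K$ the product structure, using (b) on $A$. By (F4), $C$ has a $\mathrm{HyCom}_\infty$-structure for which $j$ extends to an $\infty$-morphism. Composing with the strict morphism $A\times K\to A$ gives an $\infty$-morphism that extends the inclusion. ∎

**Proof of (d).** The operator $\Delta=Ns(1-t)$ vanishes on $C$, so $BI=0$. By Lemma 4, $B=0$. Hence all the brackets in (S3) vanish. ∎
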